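\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\Bz}{{\mathbf{z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Real quadratic fields with a class of given order]{The number of real quadratic fields with an ideal class of given order}
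\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the number of real quadratic fields of discriminant at most $X$ with an ideal class of order $g$. Using the joint radical inequality, we raise the exponent $1/g$ of Yu and of Luca above $3/(2g)$ for odd $g\ge5$, and above $3/g$ for even $g\ge10$. The same bounds hold for imaginary quadratic fields whose class group contains $(\bZ/g\bZ)^2$.
\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict that, for every odd integer $g$, a positive proportion of the quadratic fields of either signature have an ideal class of order $g$. The same is expected for even $g$. For general $g$, the known lower bounds for the number of such fields of absolute discriminant at most $X$ have the shape $X^\theta$ with $\theta<1$. The exponents are much smaller for real fields, where the fundamental unit can cause a constructed ideal to be principal.

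For imaginary fields, Murty \cite{Mur} and Soundararajan \cite{Sou} obtained exponents greater than $1/2$ for every $g$. For real fields, Yamamoto \cite{Yam} and Weinberger \cite{Wei} proved that there are infinitely many examples. Yamamoto's method is to solve
\begin{equation}\label{yam}
\Delta=u^2-4x^g=v^2-4y^g .
\end{equation}
This produces two ideals of $\bQ(\sqrt\Delta)$ with principal $g$-th powers, and the units can account for only one relation between their classes. For $\Delta<0$ the method gives two independent classes of order $g$. We therefore consider the two counting functions
\begin{align*}
N_g^+(X)&=\#\{K \text{ real quadratic}: D_K\le X,\ \bZ/g\bZ\hookrightarrow\Cl(K)\},\\
N_{g,2}^-(X)&=\#\{K \text{ imaginary quadratic}: |D_K|\le X,\ (\bZ/g\bZ)^2\hookrightarrow\Cl(K)\},
\end{align*}
where $D_K$ is the discriminant and $\Cl(K)$ is the ordinary class group.

For odd $g$, Murty \cite{Mur} showed that $N_g^+(X)\gg X^{1/(2g)-\ep}$, and in 2002 Yu \cite{Yu} improved this to $X^{1/g-\ep}$. For even $g$ the exponent $1/g$ is due to Luca \cite{Luc}; see also \cite{CLM}. Byeon \cite{Bye1} and Gillibert and Levin \cite{GL} obtained the exponent $1/g$ for $N^-_{g,2}(X)$. Other methods give more for special values of $g$. For instance, $N_3^+(X)\gg X^{9/10-\ep}$ by Heath-Brown \cite{HB}, and $N_g^+(X)\gg X^{1/2}$ for $g=5,7$ by Byeon \cite{Bye2}. For general $g$ we know of no improvement on $1/g$. A survey is given in \cite{KPM}.

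In this article we improve both exponents.

\begin{theorem}\label{MT}
Put
\[
\theta(g)=\begin{cases}
\dfrac1g+\dfrac1{2(g-3)} & \text{if $g\ge7$ is odd},\\[3mm]
\dfrac2g+\dfrac1{g-4} & \text{if $g\ge10$ is even}.
\end{cases}
\]
For every $\ep>0$ and all sufficiently large $X$ we have
\[
N_g^+(X)\gg_{g,\ep}X^{\theta(g)-\ep}\qquad\text{and}\qquad N_{g,2}^-(X)\gg_{g,\ep}X^{\theta(g)-\ep}.
\]
\end{theorem}

Note that $\theta(g)>3/(2g)$ for odd $g$ and $\theta(g)>3/g$ for even $g$. The theorem still falls well short of the conjectured positive proportion, since $\theta(g)\to0$ as $g\to\infty$.

Our second result covers $g=5$ and gives more for odd composite $g$.

\begin{theorem}\label{MT2}
Let $g\ge5$ be odd, let $e<g$ be a positive divisor of $g$, and put $\tau=\min\{e+2,g/2\}$. Then the bounds of Theorem \ref{MT} hold with $\theta(g)$ replaced by
\[\frac1g+\frac1{2(g-\tau)}.\]
\end{theorem}

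When $3\mid g$, the choice $e=g/3$ gives an exponent greater than $7/(4g)$. The case $g=5$ improves the exponent $1/3$ of Bartz, Levin and Thamminana \cite{BLT}:

\begin{corollary}
For large $X$ there are $\gg_\ep X^{2/5-\ep}$ imaginary quadratic fields with $|D_K|\le X$ whose class group has $5$-rank at least $2$.
\end{corollary}

Both theorems are limiting cases of Theorem \ref{tech} below.

Let us indicate where the gain comes from. The exponent $1/g$ is what a binary form of degree $2g$ yields through the work of Stewart and Top \cite{ST} on square classes of its values. Equation (\ref{yam}) has families of solutions with three parameters. To profit from the third parameter, one must show that few solutions give the same field. We prove that, after a negligible set is removed, each field arises from a bounded number of our solutions. This accounts for the exponent $3/(2g)$. A further saving comes from forcing a square factor into the discriminant and then removing it, as Soundararajan \cite{Sou} did for imaginary fields. For even $g$, two ramified primes allow us to work with $(g/2)$-th powers, in the manner of genus theory.

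The bound for the multiplicities rests on the \emph{joint radical inequality}, stated as Proposition \ref{JRI}. It is a special case of Vojta's conjecture \cite[Conjecture 2.3]{Voj}, and is due to OpenAI, in a recent preprint and an accompanying Lean formalization \cite{OAI,OAI2}. We quote it in the form recorded by Radomskii \cite{Rad}, and all of our theorems depend on it. The device of applying it to many equations that share a set of primes is credited by Bernert and Diao \cite{BD} to \cite{Jus}, and it is also used in \cite{Rad}.

\subsection{Organization of the paper}
Section \ref{sec:classes} is algebraic. It describes our solutions of Yamamoto's equation and gives conditions under which they produce ideal classes of order $g$. In Section \ref{sec:count} we count the resulting fields. The joint radical inequality enters only in Section \ref{sec:upper}.

\subsection*{Notation}
We write $\rad(n)$ for the product of the primes dividing $n$, $\omega(n)$ for their number, and $\mu$ for the M\"obius function. The height of a fraction $a/b$ in lowest terms is $H(a/b)=\max\{|a|,|b|\}$. Implied constants may depend on $g$, on $\ep$, and on the parameters $e$ and $\tau$ of Theorem \ref{tech}.

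\section{Ideal classes from Yamamoto's equation}\label{sec:classes}

We first fix some data depending only on $g$. If $g$ is odd, put
\[k=g,\qquad r=s=1.\]
If $g$ is even, put $k=g/2$ and $r=2$, and let $s$ be a prime with $s\equiv-1\pmod{8k}$. In both cases $g\mid2k$.

Choose distinct primes $p_1,p_2\equiv1\pmod{2k}$ not dividing $rs$. We take them so large that, for $p\in\{p_1,p_2\}$ and all $x_1,x_2,x_3\in\bF_p^\times$, the equation
\begin{equation}\label{weil}
x_1c^k+x_2=x_3h^k
\end{equation}
has a solution with $c,h\in\bF_p^\times$. This is possible because (\ref{weil}) has $p+O_k(\sqrt p)$ solutions in $\bF_p^2$ by \cite{Weil}, of which at most $2k$ have $ch=0$. Put $L=rsp_1p_2$. Let $k'$ be the odd part of $k$, and fix surjective homomorphisms
\[\chi_i:\bF_{p_i}^\times\longrightarrow\bZ/k'\bZ\qquad(i=1,2).\]
These vanish on $k$-th powers.

\subsection{Construction of the fields}

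\begin{definition}
A triple $(a,b,t)$ of positive integers is \textbf{admissible} if
\begin{equation}\label{cong}
\gcd(a,b)=1,\qquad (a,b)\equiv\begin{cases}(0,1)\pmod{p_1},\\(1,0)\pmod{p_2},\\(1,1)\pmod{rs},\end{cases}
\end{equation}
and $ra^k-sb^k=tm$ for a positive integer $m$.
\end{definition}

For an admissible triple we have $\gcd(ra^k,sb^k)=1$. Hence the four integers $rs$, $a$, $b$ and $tm$ are pairwise coprime. We may therefore define
\[\kappa_1=\chi_1(t^2/s),\qquad\kappa_2=\chi_2(t^2/r).\]
Given a positive integer $c$, put
\[u=tc^k+m,\qquad v=tc^k-m.\]
Since $u^2-v^2=4c^k(ra^k-sb^k)$, we obtain a solution of the following variant of (\ref{yam}):
\begin{equation}\label{Delta}
\Delta=u^2-4r(ac)^k=v^2-4s(bc)^k.
\end{equation}

\begin{definition}
The integer $c$ is \textbf{suitable} for $(a,b,t)$ if
\begin{enumerate}[(S1)]
\item $\gcd(abc,\Delta)=1$;
\item $\gcd(c,L)=1$, $r\mid u$ and $s\mid v$;
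\item $\chi_1(u^2/r)=1$ and $\chi_2(v^2/s)=1+\kappa_1\kappa_2$ in $\bZ/k'\bZ$.
\end{enumerate}
\end{definition}

Since $p_1\mid a$ and $p_2\mid b$, condition (S1) and (\ref{Delta}) give $p_1\nmid u$ and $p_2\nmid v$. Thus (S3) is meaningful.

\subsection{Classes of order $g$}

The use of power residues at auxiliary primes in the next proof follows Yamamoto \cite{Yam}.

\begin{proposition}\label{classes}
Let $c$ be suitable for an admissible triple $(a,b,t)$. Suppose that $\Delta=dy^2$, where $y$ is a positive integer, $d$ is square-free and $|d|>3rs$. Put $K=\bQ(\sqrt d)$. If $d>0$, then $\Cl(K)$ has an element of order $g$. If $d<0$, then $\Cl(K)$ contains $(\bZ/g\bZ)^2$.
\end{proposition}

\begin{proof}
The numbers
\[\alpha=\frac{u+\sqrt\Delta}2,\qquad\beta=\frac{v+\sqrt\Delta}2\]
are roots of $x^2-ux+r(ac)^k$ and $x^2-vx+s(bc)^k$ respectively. Put $\xi_1=\alpha^2/r$ and $\xi_2=\beta^2/s$.

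Every prime ideal dividing $\alpha$ divides $rac$, and $\gcd(r,ac)=1$. Suppose that $\fp$ divides both $\alpha$ and $ac$. Since $(\alpha-\bar\alpha)^2=\Delta$, condition (S1) shows that $\fp\nmid\bar\alpha$, and so $\ord_\fp(\alpha)=k\ord_\fp(ac)$. If $r>1$, then by (S2) the polynomial of $\alpha$ is Eisenstein at $r$. In that case $(r)=\fp^2$ for a prime $\fp$ with $\ord_\fp(\alpha)=1$. It follows that $(\xi_1)$ is the $2k$-th power of an integral ideal. The same argument applies to $\xi_2$. As $g\mid2k$, we may write
\[(\xi_1)=\fa_1^g,\qquad(\xi_2)=\fa_2^g.\]

We claim that for every prime $\ell\mid g$ and all $\gamma\in K^\times$,
\begin{equation}\label{indep}
\xi_1^i\xi_2^j=\pm\gamma^\ell\quad\Longrightarrow\quad i\equiv j\equiv0\pmod\ell.
\end{equation}
If $\ell=2$, then $r$ and $s$ are distinct primes and $\pm r^is^j$ is a square in $K$. It thus lies in $\bQ^{\times2}$ or in $d\,\bQ^{\times2}$. Since $|d|>rs$, both $i$ and $j$ are even.

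If $\ell$ is odd, then $\ell\mid k'$ and the sign may be absorbed into $\gamma$. Since $\Delta\equiv u^2\not\equiv0\pmod{p_1}$, there is a prime of $K$ with residue field $\bF_{p_1}$ modulo which $\sqrt\Delta\equiv u$. Modulo this prime,
\[\alpha\equiv u,\qquad\beta\equiv\frac{u+v}2=tc^k,\]
and both residues are non-zero. Applying $\chi_1$ and (S3) gives $i+\kappa_1j\equiv0\pmod\ell$. Likewise there is a prime above $p_2$ modulo which $\alpha\equiv tc^k$ and $\beta\equiv v$. Applying $\chi_2$ gives $\kappa_2i+(1+\kappa_1\kappa_2)j\equiv0\pmod\ell$. These two congruences have determinant $1$, which proves (\ref{indep}).

The group $\Gamma=K^\times/\{\pm1\}$ is torsion-free, because $|d|>3$. Suppose that $\xi_1^i\xi_2^j=\gamma^h$ in $\Gamma$ with $h\mid g$, and let $\ell$ be a prime factor of $h$. By (\ref{indep}), $\ell$ divides $i$ and $j$, and then $\xi_1^{i/\ell}\xi_2^{j/\ell}=\gamma^{h/\ell}$ in $\Gamma$. By induction, $h$ divides $i$ and $j$. Hence the map
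\[\psi:(\bZ/g\bZ)^2\longrightarrow\Gamma/\Gamma^g,\qquad(i,j)\longmapsto\xi_1^i\xi_2^j\]
is injective.

Now define $\phi:(\bZ/g\bZ)^2\to\Cl(K)$ by $\phi(i,j)=[\fa_1^i\fa_2^j]$. If $\fa_1^i\fa_2^j=(\gamma)$, then $\xi_1^i\xi_2^j\gamma^{-g}$ is a unit. So $\psi$ embeds $\ker\phi$ in the image of the unit group of $K$. For $d<0$ this image is trivial, and $\phi$ is injective. For $d>0$ it is cyclic. Then $\ker\phi$ is generated by a multiple of a primitive vector of $\bZ^2$, so the image of $\phi$ surjects onto $\bZ/g\bZ$. That image therefore has an element of order $g$.
\end{proof}

\section{Counting the fields $\bQ(\sqrt\Delta)$}\label{sec:count}

This section is devoted to the following result.

\begin{theorem}\label{tech}
Suppose that $k\ge5$. If $g$ is odd, let $e<g$ be a positive divisor of $g$. If $g$ is even, let $e=0$. Let $\tau$ be a real number with
\[e<\tau<\min\{e+2,k/2\}.\]
Then for every $\ep>0$ and all sufficiently large $X$,
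\[\min\{N_g^+(X),N_{g,2}^-(X)\}\gg X^{\frac1k+\frac1{2(k-\tau)}-\ep}.\]
\end{theorem}

Theorems \ref{MT} and \ref{MT2} follow on letting $\tau$ approach its upper limit. For odd $g$ in Theorem \ref{MT} we take $e=1$.

We shall define a set $\cT$ of quadruples $(a,b,t,c)$ and write $\Delta=dy^2$ for each of them. Two upper bounds are needed. By fixing $a$, we show that $y$ is rarely large. By fixing $d$, we show that a bounded number of the remaining quadruples give any one field. A separate argument, using lattices and a sieve, gives a lower bound for $\#\cT$.

It is convenient to put
\[A=ra^k,\qquad B=sb^k,\qquad C=t^2c^k.\]
Then $tu=C+A-B$ and $tv=C-A+B$, and $t^2\Delta=F$, where
\begin{equation}\label{F}
\begin{split}
F&=A^2+B^2+C^2-2AB-2BC-2CA\\
&=\bigl(C-(\sqrt A+\sqrt B)^2\bigr)\bigl(C-(\sqrt A-\sqrt B)^2\bigr).
\end{split}
\end{equation}
Let $\cB$ be a fixed closed square in the open positive quadrant whose points $(x_1,x_2)$ satisfy $1/4\le sx_2^k/(rx_1^k)\le1/2$. Write
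\[
rx_1^k-sx_2^k=f(x_1,x_2)f^*(x_1,x_2),\qquad f=\begin{cases}x_1^e-x_2^e&\text{if $g$ is odd},\\1&\text{if $g$ is even}.\end{cases}
\]
Both factors have integer coefficients and are positive on $\cB$. The form $f^*$ is non-constant and has no non-trivial rational zero. Indeed, for odd $g$ it has no non-trivial real zero, and for even $g$ it is irreducible by Eisenstein's criterion.

Let $N$ be large, and put
\[\delta=1-\frac{2\tau}k\in(0,1),\qquad M=N^{1+\delta},\qquad P=N^{\tau-e}.\]
Consider the pairs $(a,b)\in N\cB\cap\bZ^2$ which satisfy (\ref{cong}) and for which $f^*(a,b)$ has a prime factor in $(P,2P]$. For each such pair, let $p$ be the least of these prime factors and put $t=f(a,b)p$. Let $\cA$ be the set of the resulting triples $(a,b,t)$. They are admissible, $t\asymp N^\tau$, and $t$ is determined by $(a,b)$.

Fix a sign $\pm$, and put $I^+=[4,5]$ and $I^-=[1,2]$. We define
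\[\cT=\{(a,b,t,c):(a,b,t)\in\cA,\ c\text{ is suitable for }(a,b,t),\ C/A\in I^\pm\}.\]
On $\cT$ we have $A/4\le B\le A/2$. Therefore
\[(\sqrt A-\sqrt B)^2\le A/4,\qquad 9A/4\le(\sqrt A+\sqrt B)^2\le3A,\]
and (\ref{F}) gives $\pm F\asymp A^2$. Also $tu,tv\asymp A\asymp N^k$. Since $M^k=N^{2(k-\tau)}$, every element of $\cT$ satisfies
\begin{equation}\label{sizes}
c\asymp N^\delta,\qquad ac\asymp bc\asymp M,\qquad u\asymp v\asymp M^{k/2},\qquad\pm\Delta\asymp M^k,
\end{equation}
all of these quantities being positive. From now on $\Delta=dy^2$, with $d$ square-free and $y$ a positive integer.

\subsection{Upper bounds}\label{sec:upper}

For $\Bz=(z_1,\dots,z_n)\in(\bQ\setminus\{0,1\})^n$, put $H(\Bz)=H(z_1)\cdots H(z_n)$. Let $R(\Bz)$ be the product of the primes which divide the numerator or the denominator of at least one of the numbers $z_j$ and $1-z_j$, each prime being counted once. For a positive integer $Q$, let $R_Q(\Bz)$ be the same product with the primes dividing $Q$ omitted.

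\begin{proposition}[Joint radical inequality {\cite{OAI,OAI2}; see \cite[(1.2)]{Rad}}]\label{JRI}
Let $n$ be a positive integer and let $\eta\in(0,1)$ be rational. There are a non-zero polynomial $\Phi\in\bQ[z_1,\dots,z_n]$ and a constant $C_0$ such that
\[H(\Bz)^{1-\eta}\le C_0R(\Bz)\]
for all $\Bz\in(\bQ\setminus\{0,1\})^n$ with $\Phi(\Bz)\ne0$.
\end{proposition}

We use it through the next lemma, whose proof is the argument with shared primes from \cite{Jus,BD,Rad}.

\begin{lemma}\label{shared}
There are constants $D$ and $M_0$, depending only on $k$, with the following property. Let $M>M_0$, let $n\in\{1,2\}$, and let $Q\le M^{k+1}$ be a positive integer. Let $\cZ\subset(\bQ\setminus\{0,1\})^n$ be a set whose elements satisfy
\[H(\Bz)\le M^{3k},\qquad R_Q(\Bz)\le M^{-1/5}H(\Bz).\]
Then some non-zero polynomial of degree at most $D$ vanishes on $\cZ$.
\end{lemma}

\begin{proof}
Put $J=10(k+2)$ and $\eta=1/(30k)$. Let $\Phi$ and $C_0$ be given by Proposition \ref{JRI} in $nJ$ variables. Suppose that $\Bz_1,\dots,\Bz_J\in\cZ$ and $\Phi(\Bz_1,\dots,\Bz_J)\ne0$. With $\Pi=H(\Bz_1)\cdots H(\Bz_J)$ we then have
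\[\Pi^{1-\eta}\le C_0Q\prod_{j=1}^JR_Q(\Bz_j)\le C_0M^{k+1-J/5}\,\Pi.\]
Since $\Pi^\eta\le M^{J/10}$, this gives $M=M^{J/10-k-1}\le C_0$. Hence $\Phi$ vanishes on $\cZ^J$ once $M>C_0$.

Suppose that no non-zero polynomial of degree at most $\deg\Phi$ vanishes on $\cZ$. Regard $\Phi$ as a polynomial in the last $J-1$ blocks of variables, and choose $\Bz_1\in\cZ$ at which one of its coefficients is non-zero. Then $\Phi(\Bz_1,\cdot)$ is a non-zero polynomial. Repeating this for each block gives a point of $\cZ^J$ where $\Phi\ne0$, a contradiction. It remains to take for $D$ and $M_0$ the largest values of $\deg\Phi$ and $C_0$ for $n=1,2$.
\end{proof}

To each element of $\cT$ we attach the rational numbers
\begin{equation}\label{zw}
z=\frac{u^2}{4r(ac)^k}=\frac{(C+A-B)^2}{4AC},\qquad w=\frac{v^2}{4s(bc)^k}=\frac{(C-A+B)^2}{4BC}.
\end{equation}
By (\ref{Delta}),
\begin{equation}\label{zw1}
z-1=\frac{\Delta}{4r(ac)^k}=\frac F{4AC},\qquad w-1=\frac{\Delta}{4s(bc)^k}=\frac F{4BC}.
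\end{equation}
Thus $z,w\notin\{0,1\}$ by (\ref{sizes}). By (S1), the denominators of $z$ and $w$ are divisible by $(ac)^k$ and $(bc)^k$ respectively. Together with (\ref{sizes}), this gives
\begin{equation}\label{heights}
H(z)\asymp H(w)\asymp M^k.
\end{equation}

\begin{lemma}\label{fibres}
As rational functions of $A,B,C$, the quantities $z$ and $w$ are algebraically independent. Moreover, at most two elements of $\cT$ have the same pair $(z,w)$.
\end{lemma}

\begin{proof}
Let $A,B,C$ be complex numbers with $ABCF\ne0$. By (\ref{zw1}) we have $B/A=(z-1)/(w-1)$. By (\ref{zw}), the ratio $C/A$ is a root of the monic quadratic $(x+1-B/A)^2-4zx$. So the map $(A:B:C)\mapsto(z,w)$ is at most two-to-one on a dense open subset of the projective plane, and it is therefore dominant. On $\cT$, the ratio $B/A$ determines the coprime pair $(a,b)$, and hence $t$. The ratio $C/A$ then determines $c$.
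\end{proof}

\subsubsection{The case of large $y$}

Here we use $z$ and $w$ together. The primes dividing $\Delta$ occur in both $1-z$ and $1-w$, but are counted only once in the radical.

\begin{proposition}\label{large}
The number of elements of $\cT$ with $y>M^{5/4}$ is $O(N^2)$.
\end{proposition}

\begin{proof}
Fix $a$ and put $Q=2rsa$. Let $\cZ$ be the set of pairs $(z,w)$ attached to the elements of $\cT$ with this value of $a$ and with $y>M^{5/4}$. We have $\rad(\Delta)\le|d|y=|\Delta|/y$. By (\ref{sizes}), (\ref{zw}), (\ref{zw1}) and (\ref{heights}), it follows that
\[R_Q(z,w)\le bc\cdot uv\cdot\frac{|\Delta|}y\ll M^{2k-1/4}\ll M^{-1/4}H(z,w).\]
For large $N$, Lemma \ref{shared} gives a non-zero polynomial $G$ of degree at most $D$ which vanishes on $\cZ$.

By Lemma \ref{fibres}, $(ABC)^DG(z,w)$ is a non-zero form of degree $3D$ in $A,B,C$. Being homogeneous, it remains a non-zero polynomial in $B$ and $C$ after the substitution $A=ra^k$. For all but $O(1)$ values of $b$ it is then a non-zero polynomial in $C$. Each of these $O(N)$ values of $b$ determines $t$ and allows $O(1)$ values of $c$. Each of the $O(1)$ exceptional values of $b$ allows $O(N^\delta)$ values of $c$. Thus $a$ contributes $O(N)$ elements, and we sum over the $O(N)$ values of $a$.
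\end{proof}

\subsubsection{The case of small $y$}

We now fix the field, and treat $z$ and $w$ separately.

\begin{proposition}\label{small}
For large $N$ and every square-free integer $d$, at most $2D^2$ elements of $\cT$ satisfy $\Delta=dy^2$ with $y\le M^{5/4}$.
\end{proposition}

\begin{proof}
We may assume that there is such an element, so that $Q=2rs|d|\ll M^k$. For each such element, since $k\ge5$,
\[R_Q(z)\le ac\cdot u\cdot y\ll M^{k/2+9/4}\le M^{k-1/4}\ll M^{-1/4}H(z).\]
Lemma \ref{shared} with $n=1$ shows that $z$ takes at most $D$ values. The same holds for $w$, because $R_Q(w)\le bc\cdot v\cdot y$. The result now follows from Lemma \ref{fibres}.
\end{proof}

\subsection{Lower bounds}

We first count the triples in $\cA$. The treatment of lattices with a short vector is that of Greaves \cite{Gre}.

\begin{lemma}\label{pairs}
For large $N$ we have $\#\cA\gg N^2/\log N$.
\end{lemma}

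\begin{proof}
By the Chebotarev density theorem, there are $\gg P/\log P$ primes $p\in(P,2P]$ for which $f^*(x,1)$ has a root modulo $p$. For large $N$ none of them divides $L$. For each such prime choose a root $\rho$, and put
\[\Lambda_p=\{(a,b)\in\bZ^2:a\equiv\rho b\pmod p\}.\]
This lattice has determinant $p$, and $p\mid f^*(a,b)$ for all $(a,b)\in\Lambda_p$. Let $\lambda_p$ be the length of its shortest non-zero vector, so that $\lambda_p\ll P^{1/2}$.

There are $O(P/(\log P)^2)$ non-zero integer vectors of length at most $P^{1/2}/\log P$. At each of them $f^*$ takes a non-zero value of size $O(P^{k/2})$, which has $O(1)$ prime factors exceeding $P$. Therefore $\gg P/\log P$ of our primes satisfy $\lambda_p>P^{1/2}/\log P$. Fix one of them.

We count the primitive vectors of $\Lambda_p$ which lie in $N\cB$ and satisfy the congruences in (\ref{cong}). A vector of $j\Lambda_p$ can meet these two requirements only if $\gcd(j,L)=1$ and $j\ll N/\lambda_p$. For such $j$, the congruences define a coset of $jL\Lambda_p$. The number of points of this coset in $N\cB$ is
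\[\frac{\vol(\cB)N^2}{j^2L^2p}+O\left(\frac N{j\lambda_p}+1\right).\]
By M\"obius inversion, the number of primitive vectors in question is
\[\frac{\vol(\cB)N^2}{L^2p}\sum_{\substack{j\ge1\\\gcd(j,L)=1}}\frac{\mu(j)}{j^2}+O\left(\frac{N(\log N)^2}{P^{1/2}}\right).\]
Since $\tau-e<2$, this is $\gg N^2/P$.

The coordinates of a primitive vector of $\Lambda_p$ are either coprime or both divisible by $p$. The second case accounts for $O(N^2/P^2)$ points of $N\cB$. Hence $p$ divides $f^*(a,b)$ for $\gg N^2/P$ pairs $(a,b)\in N\cB$ satisfying (\ref{cong}). Finally, $0<f^*(a,b)\ll N^k$ and $P$ is a fixed positive power of $N$, so each pair occurs for $O(1)$ primes. Summing over $p$ proves the lemma.
\end{proof}

\begin{lemma}\label{sieve}
Let $N$ be large and $(a,b,t)\in\cA$. Then $(a,b,t,c)\in\cT$ for $\gg N^{\delta-\ep}$ integers $c$.
\end{lemma}

\begin{proof}
We first find a residue class modulo $L$ on which (S2) and (S3) hold. Recall that $tm$ is coprime to $L$. Since $k'$ is odd, there is $x\in\bF_{p_1}^\times$ with $\chi_1(x^2/r)=1$. By (\ref{weil}), there is a non-zero class $c$ modulo $p_1$ for which $u=tc^k+m$ is $x$ times a non-zero $k$-th power. This gives the first half of (S3). The second half is obtained in the same way modulo $p_2$, using $v=tc^k-m$.

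If $g$ is even, we must also choose $c$ modulo $2$ and modulo $s$. As $t$ and $m$ are odd, $u$ is even whenever $c$ is odd. Next, $m/t\equiv2/t^2\pmod s$, which is a non-zero square because $s\equiv7\pmod8$. Since $\gcd(k,s-1)$ divides $2$, every square modulo $s$ is a $k$-th power. So there is a non-zero class $c$ modulo $s$ with $c^k\equiv m/t$, and on it $s\mid v$.

It remains to impose (S1). By (\ref{Delta}), $\Delta$ is congruent to $u^2$ modulo $a$, to $v^2$ modulo $b$, and to $m^2$ modulo $c$. Thus (S1) is equivalent to
\[\gcd(a,tc^k+m)=\gcd(b,tc^k-m)=\gcd(m,c)=1.\]
Our residue class already ensures this at $p_1$ and $p_2$. Every other prime $p\mid abm$ is coprime to $L$, divides exactly one of $a,b,m$, and excludes some number $\nu(p)$ of classes for $c$ modulo $p$. If $p\mid m$, then $\nu(p)=1$. If $p\mid ab$, then $p\nmid tm$, so $\nu(p)\le k$ and the class $0$ is not excluded. In all cases $\nu(p)\le\min\{k,p-1\}$, and hence
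\[1-\frac{\nu(p)}p\ge\frac1{k+1}.\]

The condition $C/A\in I^\pm$ confines $c$ to an interval of length $Y\asymp N^\delta$. By inclusion and exclusion, the number of integers in this interval which lie in our class modulo $L$ and satisfy (S1) is
\[\frac YL\prod_{\substack{p\mid abm\\p\ne p_1,p_2}}\left(1-\frac{\nu(p)}p\right)+O\left((k+1)^{\omega(abm)}\right).\]
Since $abm\ll N^{k+2}$, the divisor bound gives $(k+1)^{\omega(abm)}\ll N^\ep$. The main term is thus $\gg N^{\delta-\ep}$ and the error is $O(N^\ep)$. We may assume that $\ep<\delta/2$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Let $0<\ep<\delta/2$. By Lemmas \ref{pairs} and \ref{sieve},
\[\#\cT\gg N^{2+\delta-2\ep}.\]
By Proposition \ref{large}, the same lower bound holds for the number of elements with $y\le M^{5/4}$. By Proposition \ref{small}, these elements give $\gg N^{2+\delta-2\ep}$ distinct square-free integers $d$ of the chosen sign.

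Each such $d$ satisfies $|d|=|\Delta|/y^2\gg M^{k-5/2}$. For large $N$, Proposition \ref{classes} therefore applies to $K=\bQ(\sqrt d)$. Moreover
\[|D_K|\le4|\Delta|\le C_1N^{k(1+\delta)}\]
for a constant $C_1$. Given a large $X$, choose $N$ so that the right-hand side equals $X$. Since
\[\frac{2+\delta}{k(1+\delta)}=\frac1k+\frac1{k(1+\delta)}=\frac1k+\frac1{2(k-\tau)},\]
the sign $+$ gives the stated bound for $N_g^+(X)$, and the sign $-$ gives it for $N_{g,2}^-(X)$.
\end{proof}

\end{document}
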